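\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[margin=1.05in]{geometry}

\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\def\P{{\rm P}}
\def\E{{\rm E}}
\def\re{{\rm Re}\,}
\def\im{{\rm Im}\,}
\def\tr{{\rm tr}}
\def\diag{{\rm diag}}
\def\adj{{\rm adj}}
\def\ii{\sqrt{-1}\,}
\def\Ov{\mathcal{O}}
\def\M{\mathcal{M}}
\def\G{\mathcal{G}}
\def\S{\mathcal{S}}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{rem}[theorem]{Remark}
\numberwithin{equation}{section}

\title{One eigenvalue process of the Elliptic Ginibre Ensemble\\ determines the matrix}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\allowdisplaybreaks
\maketitle

\begin{abstract}
We determine how much information is carried by the eigenvalue processes of the matrix-valued Brownian motion of the elliptic Ginibre ensemble. Unless the model is Dyson's, the path of a single eigenvalue during an arbitrarily short time determines the whole matrix up to unitary similarity and transposition. This solves the closure problem for the eigenvalue equations. For hermiticity parameter $|\tau|<1$, a closed system needs $N^2+1$ real variables, and the eigenvalues together with all their overlaps form a Markov process if and only if $N\le3$. The phenomenon survives as $N\to\infty$: in every bulk scaling limit of the Ginibre dynamics, one trajectory determines the entire infinite Ginibre configuration, and the particle system is not Markov.
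\end{abstract}

\section{Introduction}

Dyson \cite{Dyson} discovered that when a hermitian matrix performs Brownian motion, its eigenvalues obey equations in which the eigenvectors do not appear:
\begin{align}\label{dyson}
d\lambda_i(t)=dB_i(t)+\sum_{j(\neq i)}\frac{dt}{\lambda_i(t)-\lambda_j(t)},\qquad i=1,\dots,N.
\end{align}
The $N^2$ entries are thus replaced by $N$ particles, and most applications of the model rest on this reduction. It persists as $N\to\infty$, where the bulk limit is a Markov process of infinitely many particles \cite{KT,Osada}.

The elliptic Ginibre ensemble \cite{SCSS} connects the Gaussian unitary ensemble ($\tau=1$) with the Ginibre ensemble \cite{Gin} ($\tau=0$). Yabuoku \cite{Y} studied the corresponding matrix-valued Brownian motion $J(t)$ and obtained
\begin{align}\label{yab}
d\lambda_i=dM_i+\tau\sum_{j(\neq i)}\frac{dt}{\lambda_i-\lambda_j},\qquad d\langle M_i,\overline{M_j}\rangle_t=\Ov_{ij}(t)\,dt ,
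\end{align}
where the $M_i$ are local martingales and the $\Ov_{ij}$ are the eigenvector overlaps of Chalker and Mehlig \cite{CM}. The case $\tau=0$ had been treated in \cite{BGNTW,GW,BD}.

The system \eqref{yab} is not closed, because the overlaps are not functions of the eigenvalues. Grela and Warcho\l\ \cite{GW} wrote equations for the eigenvalues together with all eigenvectors. For $N=2$, one overlap is enough \cite{Y}. Esaki, Katori and Yabuoku \cite{EKY} derived equations for eigenvalues and overlaps for every $N$, with coefficients that involve further inner products of eigenvectors. Bourgade, Cipolloni and Huang \cite{BCH} proved that mesoscopic linear statistics converge to a Gaussian field which is not Markov, and two-time correlations on the microscopic scale were recently computed in \cite{FL,Fyo26}. To our knowledge, three basic questions have remained open. Which variables must be added to the eigenvalues in order to obtain an analogue of \eqref{dyson}? Are the overlaps sufficient? Do the positions of the particles become autonomous in the microscopic limit?

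We answer all three. The main result (Theorem \ref{thm1}) states that no reduction is possible beyond the obvious symmetries: outside Dyson's case, the path of \emph{one} eigenvalue on \emph{any} time interval determines $J(t)$ on that interval, up to unitary similarity and transposition. Every Markov process that contains an eigenvalue therefore contains the whole matrix (Corollary \ref{cor1}). For $|\tau|<1$, the eigenvalues and overlaps happen to provide exactly the right number $N^2+1$ of variables, but they form a Markov process only for $N\le3$ (Theorem \ref{thm2}). Finally, for the Ginibre dynamics, a single trajectory still determines the positions of all the infinitely many other particles in the bulk scaling limit, and this limit is not Markov (Theorem \ref{thm3}). In particular it differs from the Ginibre interacting Brownian motion of \cite{Osada}, which has the same equilibrium state.

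The proof reads the matrix from iterated quadratic variations of the eigenvalue. This device goes back at least to the work of Yor \cite{Yor} on the filtrations of quadratic Brownian functionals, and a related algebraic notion is that of a Laplacian algebra \cite{MR}. The task is to show that the iteration produces everything. We first show that it produces the rational function $\sum_j\Ov_{j1}/(z-\lambda_j)$, whose poles are the other eigenvalues. We then show that it produces the principal minors and the $4$-cycles of the imaginary part of $J$ in the eigenbasis of its real part. The last step is close to the classical problem of recovering a matrix from its principal minors \cite{HL}.

Section 2 contains the statements and Section 3 their proofs. Some tools are collected in the Appendix.

\section{Settings and Main Results}

Let $e_1,\dots,e_{N^2}$ be an orthonormal basis of the $N\times N$ hermitian matrices for the inner product $\tr(XY)$. Let $H_1(t)$ and $H_2(t)$ be hermitian matrices whose coordinates in this basis are independent standard Brownian motions. For a deterministic matrix $A\in M_N(\C)$ we set
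\begin{align}\label{J}
J(t):=A+\sqrt{\frac{1+\tau}{2}}\,H_1(t)+\ii\sqrt{\frac{1-\tau}{2}}\,H_2(t),\qquad t\ge0 .
\end{align}
Multiplication by $\sqrt{-1}$ changes $\tau$ into $-\tau$, so we assume $0\le\tau\le1$ throughout. We write $\re X=(X+X^*)/2$ and $\im X=(X-X^*)/(2\sqrt{-1})$. For $t>0$, the matrix $J(t)$ has a positive density on the space
\[
\S:=M_N(\C)\quad(\tau<1),\qquad \S:=\{X;\ \im X=\im A\}\quad(\tau=1).
\]
By \emph{Dyson's case} we mean that $\tau=1$ and $\im A$ is a multiple of the identity. If a matrix has simple eigenvalues $\lambda_1,\dots,\lambda_N$ with spectral projections $P_1,\dots,P_N$, its overlaps are $\Ov_{ij}:=\tr(P_iP_j^*)$. They form a hermitian matrix with row sums $1$, and $\Ov_{ii}\ge1$.

Let $[X]$ be the class of all matrices $UXU^*$ and $UX^{\rm T}U^*$ with $U$ unitary, and let $\M_N$ be the set of classes with the quotient metric. It has dimension $N^2+1$. The law of the increments of $J$ is invariant under unitary conjugation and transposition, so $[J(t)]$ is a Markov process. An \emph{eigenvalue path} on an interval is a continuous function $\lambda$ such that $\lambda(t)$ is an eigenvalue of $J(t)$ for every $t$.

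\begin{theorem}\label{thm1}
Let $I\subset(0,\infty)$ be a bounded open interval. There is a Borel map $\Psi:C(I,\C)\to C(\overline I,\M_N)$, depending only on $N$, $\tau$ and $I$, with the following property. For every initial matrix $A$ outside Dyson's case, almost surely,
\[
\Psi(\lambda)=\bigl([J(t)]\bigr)_{t\in\overline I}\qquad\text{for every eigenvalue path $\lambda$ on $I$.}
\]
\end{theorem}

\begin{rem}
Nothing more can be recovered, since the processes $UJU^*$ and $UJ^{\rm T}U^*$ have the same eigenvalue paths as $J$. Taking $I=(0,\delta)$, we see that initial matrices from different classes give mutually singular laws to an eigenvalue path, however small $\delta$ is. Dyson's case has to be excluded when $N\ge2$. Indeed, the solution of \eqref{dyson} from distinct points is absolutely continuous with respect to Wiener measure on bounded intervals. By Blumenthal's zero-one law, the germ of $\lambda_1$ at time $0$ then carries no information on the other eigenvalues.
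\end{rem}

The first consequence concerns arbitrary closures of \eqref{yab}.

\begin{cor}\label{cor1}
Suppose that we are not in Dyson's case.
\begin{itemize}
\item[(i)] Let $Y$ be a Markov process with values in a standard Borel space. Assume that an eigenvalue path $\lambda(t)$, or the spectrum of $J(t)$, is a Borel function of $Y(t)$ for every $t>0$. Then, for every $t>0$, the class $[J(t)]$ is almost surely a Borel function of $Y(t)$.
\item[(ii)] Let $\tau<1$. Let $Y$ take values in an open subset of $\R^n$ and satisfy $dY=\sigma(Y)dW+b\,dt$, where $W$ is a $d$-dimensional Brownian motion, $\sigma$ is smooth and $b$ is progressively measurable and locally bounded. If $g$ is smooth and $g(Y)$ has the law of an eigenvalue path on some interval, then $n\ge N^2+1$ and $d\ge N^2+1$.
\end{itemize}
\end{cor}

We can now decide when the natural candidates close. In the next theorem, time runs over $t>0$, and eigenvalues and overlaps are taken up to relabelling.

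\begin{theorem}\label{thm2}\
\begin{itemize}
\item[(i)] The spectrum of $J(t)$ is a Markov process if and only if $N=1$, or $\tau=1$ and $\im A$ has an eigenvalue of multiplicity at least $N-1$.
\item[(ii)] Let $\tau<1$. The process of all eigenvalues and all overlaps $(\lambda_i(t),\Ov_{ij}(t))_{i,j}$ is Markov if and only if $N\le3$.
\end{itemize}
\end{theorem}

\begin{rem}\label{rem2}
The obstruction in (ii) is discrete. Eigenvalues and overlaps have $2N+(N-1)^2=N^2+1$ free real parameters, and the proof shows that near almost every matrix they are local coordinates for its unitary similarity class. However, for $N\ge3$ there is an open set of values each of which is taken by at least $2^{(N-1)(N-2)/2-1}$ different classes.
\end{rem}

Our last result shows that all this is not an effect of finite size. Let $\tau=0$ and $A=0$. The eigenvalues of $J(1)$ fill the disc of radius $\sqrt N$ with density $1/\pi$, and they move by one spacing in a time of order $1/N$. They never collide for $t>0$ \cite{BD,Y}. Choose one of the $N$ eigenvalue paths uniformly at random, independently of $J$, and call it $\lambda_1$. We put
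\[
\xi_N(s):=\lambda_1\Bigl(1+\frac sN\Bigr)-\lambda_1(1),\quad
\zeta_N:=\frac{\lambda_1(1)}{\sqrt N},\quad
\Xi_N:=\sum_{j=1}^N\delta_{\lambda_j(1)-\lambda_1(1)},\quad
\kappa_N:=\frac{\Ov_{11}(1)}N,
\]
where $\xi_N$ is kept constant for $s\le-N/2$. We use the locally uniform topology for paths and the vague topology for point measures.

\begin{theorem}\label{thm3}
The sequence $(\xi_N,\zeta_N,\Xi_N,\kappa_N)$ is tight. Let $(\xi,\zeta,\Xi,\kappa)$ be any limit point in law, so that $\Xi$ is the infinite Ginibre point process seen from one of its points.
\begin{itemize}
\item[(i)] For every $\delta>0$, the configuration $\Xi$ and the overlap $\kappa$ are almost surely Borel functions of $(\xi(s))_{0\le s\le\delta}$. They are also Borel functions of $(\xi(s))_{-\delta\le s\le0}$.
\item[(ii)] The overlap $\kappa$ is not almost surely a Borel function of $(\zeta,\Xi)$. Hence the past and the future of $\xi$ are not conditionally independent given the present positions $(\zeta,\Xi)$ of all particles.
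\end{itemize}
\end{theorem}

We prove Theorem \ref{thm3} only for $\tau=0$, and we neither prove nor use uniqueness of the limit point.

\section{Proofs of main results}

\subsection{Proof of Theorem \ref{thm1}}

Let $\partial_Y$ be the real directional derivative along a matrix $Y$. For smooth complex functions $F,G$ on an open subset of $M_N(\C)$, define
\begin{align}\label{Gamma}
\Gamma(F,G):=\frac{1+\tau}2\sum_a\partial_{e_a}F\,\partial_{e_a}G+\frac{1-\tau}2\sum_a\partial_{\sqrt{-1}e_a}F\,\partial_{\sqrt{-1}e_a}G .
\end{align}
By It\^o's formula, $d\langle F(J),G(J)\rangle_t=\Gamma(F,G)(J(t))\,dt$. For real $F$, let $\nabla F$ be the matrix such that $\Gamma(F,G)=\partial_{\nabla F}G$ for all $G$. A simple eigenvalue $\lambda$ with spectral projection $P$ is locally a holomorphic function of the matrix, and $\partial_Y\lambda=\tr(PY)$. Therefore
\begin{align}\label{grad}
\Gamma(\lambda,\lambda)=\tau,\qquad\Gamma(\lambda,\overline\lambda)=\tr(PP^*),\qquad
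\nabla(\overline c\lambda+c\overline\lambda)=cP^*+\tau\overline cP\quad(c\in\C).
\end{align}

We call $\lambda$ and $\overline\lambda$ \emph{words} of length $0$. If $F$ and $G$ are words of lengths $k$ and $l$, then $\Gamma(F,G)$ is a word of length $k+l+1$. A word is a formal expression, and it defines a smooth function of the pair $(X,\lambda)$, where $\lambda$ is a simple eigenvalue of $X$. The conjugate of a word is a word.

Write $H=\re X$ and $K=\im X$. If $H$ has simple eigenvalues $\mu_1<\dots<\mu_N$ with orthonormal eigenvectors $u_i$, we put $B_{ij}:=u_i^*Ku_j$. Then $X$ is unitarily similar to $\diag(\mu)+\ii B$, and the hermitian matrix $B$ is defined up to conjugation by a diagonal unitary matrix. Let $\G$ be the open set of matrices $X$ such that
\begin{center}
$X$ and $H$ have simple spectra,\quad $\Ov_{ij}\ne0$ and $B_{ij}\ne0$ for all $i\ne j$,
\end{center}
and let $\widehat\G$ be the set of pairs $(X,\lambda)$ with $X\in\G$ and $\lambda$ an eigenvalue of $X$.

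A function on $\widehat\G$ is called \emph{observable} if it equals $\varphi(F_1,\dots,F_n)$, where the $F_i$ are words and $\varphi$ is smooth on an open subset of $\C^n$ containing the range of $(F_1,\dots,F_n)$. Smooth functions of observables are observable. By the chain rule, $\Gamma(F,G)$ is observable if $F$ and $G$ are. The following lemma, proved in Section 3.2, is the key point.

\begin{lemma}\label{key}
For distinct indices $i,j,k,l$, the following functions are observable:
\begin{align}\label{list}
\mu_i,\qquad B_{ii},\qquad|B_{ij}|^2,\qquad\re(B_{ij}B_{jk}B_{ki}),\qquad\re(B_{ij}B_{jk}B_{kl}B_{li}).
\end{align}
\end{lemma}

\begin{lemma}\label{sep}
Two matrices of $\G$ with the same values \eqref{list} belong to the same class.
\end{lemma}

\begin{proof}
Let $B$ and $B'$ correspond to the two matrices. Choose the phases of the eigenvectors so that $B_{1j}>0$ and $B'_{1j}>0$ for $j\ge2$. Then $B$ and $B'$ have the same diagonal and the same first row. For distinct $j,k\ge2$, the cycle $(1,j,k)$ gives $\re B'_{jk}=\re B_{jk}$, and the moduli agree too. So for each pair $\{j,k\}$ with $B_{jk}\notin\R$ there is a sign $\epsilon_{jk}$ such that $\im B'_{jk}=\epsilon_{jk}\,\im B_{jk}$.

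We show that all these signs are equal. The cycle $(1,j,k,l)$ determines $\re(B_{jk}B_{kl})$, and hence $\im B_{jk}\,\im B_{kl}$. Thus two non-real entries with a common index have the same sign. Now let $B_{jk}$ and $B_{lm}$ be non-real with $j,k,l,m$ distinct. If $B_{kl}$ or $B_{mj}$ is non-real, then $\epsilon_{jk}=\epsilon_{lm}$ by the previous case. Otherwise both are real and non-zero, so the cycle $(j,k,l,m)$ determines $\re(B_{jk}B_{lm})$, and again $\epsilon_{jk}=\epsilon_{lm}$. Therefore $B'=B$ or $B'=\overline B=B^{\rm T}$.
\end{proof}

By these two lemmas, there is a finite family $\Theta$ of words such that $[X]=\psi(\Theta(X,\lambda))$ on $\widehat\G$ for some map $\psi$. This map is continuous on the image of each compact subset of $\widehat\G$. Since $\widehat\G$ is $\sigma$-compact, we can take $\psi$ to be Borel.

It remains to evaluate words from a path. For functions $u,v$ on the dyadic rationals of $I$ and a dyadic $t\in I$, put
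\begin{align}\label{Q}
Q(u,v)(t):=\lim_{m\to\infty}\lim_{n\to\infty}2^m\sum_{k=0}^{2^{n-m}-1}\Delta_ku\,\Delta_kv,\qquad
\Delta_ku:=u\Bigl(t+\frac{k+1}{2^n}\Bigr)-u\Bigl(t+\frac k{2^n}\Bigr),
\end{align}
with the value $0$ if a limit does not exist. This is a Borel operation, and $Q(u,v)(t)$ depends only on the germs of $u$ and $v$ to the right of $t$. If $F,G$ are smooth with compact support, Lemma \ref{lemQ} and the Borel--Cantelli lemma show that, almost surely,
\begin{align}\label{QG}
Q(F(J),G(J))(t)=\Gamma(F,G)(J(t))\qquad\text{for all dyadic }t\in I.
\end{align}

Cover $\G$ by countably many balls whose closures lie in $\G$. On each ball, each word evaluated on each of the $N$ eigenvalue branches extends to a smooth function with compact support. We work on the almost sure event that \eqref{QG} holds for all these functions and that $J(t)\in\G$ for all dyadic $t>0$; the latter is guaranteed by Lemma \ref{lemG}. Near a dyadic time, $J$ stays in one ball and any eigenvalue path follows one branch. By induction on the length, replacing $\Gamma$ by $Q$ in a word $F$ and applying it to the path $\lambda$ gives $F(J(t),\lambda(t))$ at every dyadic $t\in I$.

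Applying $\psi$, we obtain $[J(t)]$ at all dyadic $t\in I$. We define $\Psi(\lambda)$ as the continuous extension of these values to $\overline I$ if they are uniformly continuous in $t$, and as a fixed constant path otherwise. This proves Theorem \ref{thm1}. \qed

\begin{rem}\label{remspec}
The same proof recovers $[J]$ from the path of the spectrum. One starts from the functions $\tr X^k$ and their conjugates in place of $\lambda,\overline\lambda$, and omits Step 1 below.
\end{rem}

\subsection{Proof of Lemma \ref{key}}

\noindent\emph{Step 1. The characteristic polynomial is observable.}
Let $\lambda=\lambda_1$ and $P=P_1$, and expand
\begin{align}\label{ak}
\lambda(X+cP^*)=\lambda+\sum_{k\ge1}a_kc^k,\qquad a_1=\Ov_{11}.
\end{align}
Apply Lemma \ref{lemHJ} with $F=\overline c\lambda+c\overline\lambda$ and $G=\lambda$. By \eqref{grad}, it expresses the $k$-th derivative of the holomorphic function $\lambda$ in the fixed direction $cP^*+\tau\overline cP$ through iterated brackets. Both sides are polynomials in $c$ and $\overline c$. Comparing the coefficients of $c^k$, we find:
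\begin{align}\label{akword}
\text{$a_k$ is a linear combination of words of length $k$, with coefficients independent of $N$.}
\end{align}

Since $P^*$ has rank one,
\begin{align}\label{m}
\det(z-X-cP^*)=\det(z-X)\bigl(1-c\,m(z)\bigr),\qquad
m(z):=\tr\bigl((z-X)^{-1}P^*\bigr)=\sum_{j=1}^N\frac{\Ov_{j1}}{z-\lambda_j}.
\end{align}
Hence \eqref{ak} is the local inverse of $z\mapsto1/m(z)$ at $z=\lambda$. The Laurent coefficients of $m$ at $\lambda$ are therefore polynomials in $1/a_1$ and the $a_k$, and so they are observable. With $x_j:=1/(\lambda_j-\lambda)$ for $j\ge2$, we have
\[
m(z)=\frac{\Ov_{11}}{z-\lambda}-\sum_{k\ge1}s_k(z-\lambda)^{k-1},\qquad s_k=\sum_{j\ge2}\Ov_{j1}x_j^k .
\]
We recover the $x_j$ by Prony's method. Put $n=N-1$ and $q(x)=\prod_{j\ge2}(x-x_j)=x^n+\sum_{l<n}q_lx^l$. Then
\[
\sum_{l=0}^{n-1}s_{k+l}\,q_l=-s_{k+n},\qquad k=1,\dots,n.
\]
The determinant of this linear system is $\prod_{j\ge2}\Ov_{j1}x_j\prod_{2\le i<j}(x_i-x_j)^2$, which does not vanish on $\widehat\G$. So the $q_l$ are observable. Since $q(0)\neq0$ and
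\[
\det(z-X)=(z-\lambda)^{N}\,\frac{q\bigl(1/(z-\lambda)\bigr)}{q(0)},
\]
the coefficients of the characteristic polynomial are observable, and so is $\tr X^k$ for every $k$.

\medskip
\noindent\emph{Step 2. The $\mu_i$ are observable.}
We have $\Gamma(\tr X^2,\overline{\tr X^2})=4\,\tr(XX^*)$. Hence
\[
\tr H^2=\tfrac14\bigl(\tr X^2+\overline{\tr X^2}+2\,\tr(XX^*)\bigr)
\]
is observable. Its gradient is $\nabla\tr H^2=(1+\tau)H$. So the Euler operator $\mathcal E$ in the variable $H$, which equals $(1+\tau)^{-1}\Gamma(\tr H^2,\cdot\,)$, preserves observables. The polynomial $\tr X^k=\tr(H+\ii K)^k$ has degree $k$ in $H$, and its top-degree part is
\[
\tr H^k=\prod_{j=0}^{k-1}\frac{\mathcal E-j}{k-j}\ \tr X^k .
\]
Thus $\tr H^k$ is observable for every $k$. The simple ordered eigenvalues $\mu_i$ are smooth functions of these power sums.

\medskip
\noindent\emph{Step 3. The principal minors of $B$ are observable.}
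We have $\nabla\mu_i=\frac{1+\tau}2u_iu_i^*$. Adding a small multiple of $u_iu_i^*$ to $H$ changes neither its eigenvectors nor $K$. Therefore $\partial_i:=\frac2{1+\tau}\Gamma(\mu_i,\cdot\,)$ acts on functions of $(\mu,B)$ as the partial derivative in $\mu_i$, and it preserves observables. The function $\det X=\det(\diag(\mu)+\ii B)$ is affine in each $\mu_j$. For $S\subset\{1,\dots,N\}$, the principal minor of $B$ on $S$ is consequently given by
\[
(\sqrt{-1})^{|S|}\det B_S=\prod_{j\in S}(1-\mu_j\partial_j)\prod_{j\notin S}\partial_j\ \det X .
\]
The minors of sizes $1,2,3$ yield $B_{ii}$, $|B_{ij}|^2$ and $\re(B_{ij}B_{jk}B_{ki})$.

\medskip
\noindent\emph{Step 4. The $4$-cycles are observable.}
Let $i,j,k,l$ be distinct, $F=|B_{ik}|^2$ and $G=|B_{il}|^2$. The second sum in \eqref{Gamma} varies only $K$, so its contribution to $\Gamma(F,G)$ does not depend on $\mu$. If $H$ is varied in a hermitian direction with entries $Y_{pq}$ in the basis $(u_p)$, first-order perturbation theory gives
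\[
\partial_YB_{ik}=\sum_{p(\neq i)}\frac{Y_{ip}B_{pk}}{\mu_i-\mu_p}+\sum_{p(\neq k)}\frac{B_{ip}Y_{pk}}{\mu_k-\mu_p}.
\]
Use the standard orthonormal basis of hermitian matrices with respect to $(u_p)$. We obtain
\[
\Gamma(F,G)=c_0(B)+\sum_{p<q}\frac{c_{\{p,q\}}(B)}{(\mu_p-\mu_q)^2}
\]
for some functions $c_0,c_{\{p,q\}}$ of $B$ alone. The pair $\{i,j\}$ corresponds to the two directions $Y_{ij}=1/\sqrt2$ and $Y_{ij}=\sqrt{-1}/\sqrt2$. For these,
\[
\partial_YF=\frac{2\,\re(Y_{ij}B_{jk}B_{ki})}{\mu_i-\mu_j},\qquad
\partial_YG=\frac{2\,\re(Y_{ij}B_{jl}B_{li})}{\mu_i-\mu_j},
\]
so that $c_{\{i,j\}}=(1+\tau)\re(B_{jk}B_{ki}B_{il}B_{lj})$. No other term depends on both $\mu_i$ and $\mu_j$. Hence
\[
\partial_i\partial_j\Gamma(F,G)=-\frac{6(1+\tau)}{(\mu_i-\mu_j)^4}\,\re(B_{jk}B_{ki}B_{il}B_{lj}),
\]
and the proof is complete. \qed

\subsection{Proofs of Corollary \ref{cor1} and Theorem \ref{thm2}}

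\begin{proof}[Proof of Corollary \ref{cor1}]
(i) Apply Theorem \ref{thm1}, or Remark \ref{remspec}, on $(t/2,t)$ and on $(t,2t)$. The map $\Psi$ uses only countably many values of the path. So $[J(t)]$ is almost surely a function of the past of $Y$, and also a function of its future. By the Markov property, $[J(t)]$ is conditionally independent of itself given $Y(t)$. It is therefore a function of $Y(t)$.

(ii) Let $\Gamma'$ be the bracket of $Y$, given by the matrix $\sigma\sigma^{\rm T}$. Replacing $(\lambda,\Gamma)$ by $(g,\Gamma')$ in a word $F$ gives a smooth function $F'$. By Lemma \ref{lemQ} and localization, the operation that produces $F(J(t),\lambda(t))$ from $\lambda$ produces $F'(Y(t))$ from $g(Y)$. Take $\Theta$ closed under conjugation and fix a dyadic $t$ in the interval. Then the matrix $(\Gamma(F,\overline G))_{F,G\in\Theta}$ at $(J(t),\lambda(t))$ has the same law as $(\Gamma'(F',\overline{G'}))_{F,G\in\Theta}$ at $Y(t)$. The latter has rank at most $\min(n,d)$.

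Since $\tau<1$, the form $\Gamma$ is positive definite. So the rank of the former matrix is the dimension of the span of the differentials of the words in $\Theta$. This span contains the differentials of the $N^2+1$ functions
\[
\mu_i,\qquad B_{ii},\qquad|B_{ij}|^2\ \ (i<j),\qquad\re(B_{1j}B_{jk}B_{k1})\ \ (2\le j<k).
\]
With the normalization $B_{1j}>0$, these are local coordinates for $(\mu,B)$ provided that $B_{jk}\notin\R$ for $2\le j<k$. This holds almost surely, because $\im J(t)$ has a density conditionally on $\re J(t)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2} (i)]
In the listed cases it suffices to show that the spectrum determines the class within $\S$, since $[J(t)]$ is Markov. This is clear for $N=1$. Let $\tau=1$ and $\im A=c+\gamma vv^*$, with $c,\gamma$ real and $v$ a unit vector. For real $x$ outside the spectrum of $H$,
\[
\det(x+\ii c-X)=\det(x-H)\bigl(1-\ii\gamma\,v^*(x-H)^{-1}v\bigr).
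\]
The real part gives the spectrum of $H$. If $\gamma\ne0$, the imaginary part gives the spectral measure of $v$. These data determine $X$ up to unitary similarity.

Conversely, suppose that the spectrum is Markov and that we are not in Dyson's case. Let $\chi:\S\to\C^N$ give the coefficients of the characteristic polynomial. By Corollary \ref{cor1}, $[X]$ is a function of $\chi(X)$ for almost every $X\in\S$. Consider an open set on which $\chi$ has constant rank, with coordinates that straighten its fibres. By Fubini's theorem and continuity, $[X]$ is constant on almost every fibre. So some class contains a submanifold of $\S$ of dimension at least $\dim\S-2N$.

If $\tau<1$, a class has dimension at most $N^2-1$. Thus $2N^2-2N\le N^2-1$, which forces $N=1$. If $\tau=1$, let $m_a$ be the multiplicities of the eigenvalues of $\im A$. A class meets $\S$ in at most two orbits of the group $\prod_aU(m_a)$, in which the scalars act trivially. Thus
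\[
N^2-2N\le\sum_am_a^2-1\le N\max_am_a-1,
\]
which forces $\max_am_a\ge N-1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2} (ii)]
Write a matrix with simple spectrum as $X=S\diag(\lambda)S^{-1}$, where $S$ has unit columns, and let $V=S^*S$. For given labelled eigenvalues, the unitary similarity class of $X$ corresponds to $V$ up to conjugation by a diagonal unitary matrix. Moreover
\begin{align}\label{OV}
\Ov_{ij}=V_{ji}(V^{-1})_{ij}.
\end{align}
The transpose $X^{\rm T}$ has the same overlaps, and its matrix $V$ is $(V^{\rm T})^{-1}$ rescaled to have unit diagonal.

\emph{The case $N\le3$.} It suffices to show that eigenvalues and overlaps determine $[X]$. For $N=2$ we have $\Ov_{11}=1/(1-|V_{12}|^2)$. For $N=3$, put
\[
x_1=|V_{23}|^2,\quad x_2=|V_{13}|^2,\quad x_3=|V_{12}|^2,\quad T=V_{12}V_{23}V_{31},\quad d=\det V .
\]
The numbers $x_1,x_2,x_3,T$ determine $V$ up to diagonal unitary conjugation. By \eqref{OV}, $x_i=1-d\,\Ov_{ii}$ and $\overline T=x_3+d\,\Ov_{12}$. Hence the overlaps together with $d$ determine $X$ up to unitary similarity. The identity $|T|^2=x_1x_2x_3$ reads
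\[
|1+d(\Ov_{12}-\Ov_{33})|^2=\prod_{i=1}^3(1-d\,\Ov_{ii}).
\]
The row sums give $2\,\re\Ov_{12}=1+\Ov_{33}-\Ov_{11}-\Ov_{22}$. After cancelling the constant terms and dividing by $d$, we obtain a quadratic equation for $d$ with leading coefficient $\Ov_{11}\Ov_{22}\Ov_{33}$ and constant term $1$. Its roots are therefore $d$ and $1/(d\,\Ov_{11}\Ov_{22}\Ov_{33})$. The second root equals $\det(V^{-1})/\prod_i(V^{-1})_{ii}$, which is the value of $d$ for $X^{\rm T}$. So every matrix with the same eigenvalues and overlaps lies in $[X]$.

\emph{The case $N\ge4$.} Let $\mathcal V$ be the convex set of positive definite $V$ with $V_{ii}=1$ and $V_{1j}>0$. It has dimension $(N-1)^2$. The overlap matrix is determined by the $(N-1)^2$ real parameters $\re\Ov_{1j}$ ($j\ge2$) and $\Ov_{jk}$ ($2\le j<k$). Take
\[
V_{1j}=\delta r_j,\qquad V_{jk}=\delta^2u_{jk}\quad(2\le j<k).
\]
Expanding $V^{-1}$ in \eqref{OV}, we get
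\[
\delta^{-2}\re\Ov_{1j}=-r_j^2+O(\delta),\qquad
\delta^{-4}\Ov_{jk}=\overline{u_{jk}}\,(r_jr_k-u_{jk})+O(\delta),
\]
and the left sides are real-analytic in $(\delta,r,u)$ up to $\delta=0$.

Let $g=(N-1)(N-2)/2$. At $\delta=0$, the $2^g$ points with $r_j=1$ and $u_{jk}\in\{0,1\}$ have the same image, and the differential in $(r,u)$ is invertible at each of them. By the inverse function theorem, for small $\delta>0$ there are $2^g$ disjoint open subsets of $\mathcal V$ which the map $V\mapsto\Ov$ sends diffeomorphically onto one and the same open set. For given labelled eigenvalues, a class corresponds to at most two points of $\mathcal V$. The same construction works for $N=2,3$. It also shows that the real-analytic Jacobian of $V\mapsto\Ov$ is non-zero almost everywhere on $\mathcal V$, which proves Remark \ref{rem2}.

Suppose now that eigenvalues and overlaps were Markov. By Corollary \ref{cor1}, they would determine $[X]$ outside a null set of matrices, which we may take to be a union of classes. The map from labelled matrices to $(\lambda,V)$ is a surjective submersion on the open set where all $V_{1j}\neq0$. So the exceptional set is also null in the coordinates $(\lambda,V)$. For almost every point of the common image, its $2^g$ preimages would then lie in a single class. This is impossible because $2^g\ge8$.
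\end{proof}

\subsection{Proof of Theorem \ref{thm3}}

Write $X=J(1)$ and $\lambda_j=\lambda_j(1)$, with $\lambda=\lambda_1$ and $P=P_1$. The process $W(s):=\sqrt N\,(J(1+s/N)-J(1))$, $s\ge0$, is a matrix of independent standard complex Brownian motions, independent of $(X,\lambda)$. We use the random holomorphic function
\begin{align}\label{f}
f_N(z,Y):=e^{-\overline\lambda z}\,\frac{\det(\lambda+z-X-Y/\sqrt N)}{\prod_{j\ge2}(\lambda-\lambda_j)},\qquad z\in\C,\ Y\in M_N(\C).
\end{align}
It satisfies $f_N(0,0)=0$, $\partial_zf_N(0,0)=1$ and $f_N(\xi_N(s),W(s))=0$. The zeros of $f_N(\cdot,0)$ are the points of $\Xi_N$.

\medskip
\noindent\emph{Step 1. A second moment bound.} We claim that, for $|\lambda|^2\le N-1$,
\begin{align}\label{mom}
\E\bigl[\,|f_N(z,W(s))|^2\ \big|\ \lambda\,\bigr]\le2(|z|^2+s)\,e^{|z|^2+s}.
\end{align}
Let $n=N-1$. We use the block form $(\lambda,w,X')$ of Lemma \ref{lemGin}(b), and write $\E_0$ for the expectation under which $w$ and $X'$ are standard Gaussian. Expanding in minors gives
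\[
Z(x,v):=\E_0|\det(x-\sqrt v\,X')|^2=n!\sum_{k=0}^n\frac{v^{n-k}|x|^{2k}}{k!},
\]
and the heat equation gives $\E_0\|\adj(x-\sqrt v\,X')\|^2=\partial_vZ(x,v)$. Here $\|\cdot\|$ is the Hilbert--Schmidt norm.

The denominator in \eqref{f} is $\det(\lambda-X')$, so it cancels the density in Lemma \ref{lemGin}(b). By unitary invariance of $W$, the left side of \eqref{mom} is thus $|e^{-\overline\lambda z}|^2\,\E_0|\det M|^2/Z(\lambda,1)$, where $M=\lambda+z-X-W(s)/\sqrt N$ with $X$ in block form. Put $v=1+s/N$. Under $\E_0$ the entries of $M$ are independent. The corner $M_{11}$ has mean $z$ and variance $s/N$. The other entries of the first row and of the first column are centered, with variances $v$ and $s/N$ respectively. The remaining block has the law of $\lambda+z-\sqrt v\,X'$. Expanding along the first row and column, and using $v\partial_vZ\le nZ$, we get
\[
\E_0|\det M|^2=\Bigl(|z|^2+\frac sN\Bigr)Z(\lambda+z,v)+\frac sN\,v\,\partial_vZ(\lambda+z,v)\le(|z|^2+s)Z(\lambda+z,v).
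\]
Now $Z(\lambda+z,v)\le n!\,e^{s+|\lambda+z|^2}$. Also $Z(\lambda,1)\ge\frac12n!\,e^{|\lambda|^2}$, since a Poisson variable of mean at most $n$ is at most $n$ with probability at least $1/2$. This proves \eqref{mom}.

In the same way, $\Ov_{11}=1+\|w^*(\lambda-X')^{-1}\|^2$ has conditional mean $1+\partial_vZ(\lambda,1)/Z(\lambda,1)$. Integrating against the density $\rho_1/N$ of $\lambda$ gives $\E\kappa_N=(N+1)/(2N)$.

\medskip
\noindent\emph{Step 2. Tightness and time reversal.}
By Lemma \ref{lemGin}(c), $\kappa_N$ converges in law to a positive variable of mean $1/2$. The means converge as well, so $(\kappa_N)$ is uniformly integrable. For $s\ge0$, the process $\xi_N$ is a conformal local martingale whose bracket has density $\Ov_{11}(1+s/N)/N$. By Brownian scaling, this density has the law of $\kappa_N$ for every $s$. Uniform integrability makes the brackets tight as continuous processes. Hence $\xi_N$ is tight on $[0,\infty)$.

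The process $tJ(1/t)$ has the same law as $J$ and the same value at $t=1$. Passing to it replaces $\xi_N(s)$ by
\[
\Bigl(1+\frac sN\Bigr)\xi_N\Bigl(-\frac s{1+s/N}\Bigr)+\frac{s\,\zeta_N}{\sqrt N}.
\]
So $\xi_N$ is tight on $\R$, and the law of any limit point is invariant under $\xi(s)\mapsto\xi(-s)$. The other components are tight by Lemma \ref{lemGin}. It is therefore enough to prove (i) for positive times.

\medskip
\noindent\emph{Step 3. Bounds on words that are uniform in $N$.}
Let $D^k$ be the tensor of $k$-th order derivatives in the entries of $Y$. A holomorphic polynomial $\varphi$ satisfies
\[
\E|\varphi(Y+W(1))|^2=\sum_k\frac{\|D^k\varphi(Y)\|^2}{k!}.
\]
So \eqref{mom} with $s=2$ bounds $\E[\|D^kf_N(z,W(1))\|^2\mid\lambda]$, uniformly in $N$ and locally uniformly in $z$, on the event $\{|\lambda|^2\le N-1\}$. The probability of this event tends to one. The integral of $\|D^kf_N(z,W(s))\|^2$ over a disc is a submartingale in $s$. By Doob's inequality and Cauchy's estimates, for all $k,l,R$,
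\begin{align}\label{tight}
\sup_{0\le s\le1}\ \sup_{|z|\le R}\ \|\partial_z^lD^kf_N(z,W(s))\|\quad\text{is tight in }N.
\end{align}

Locally, $\xi_N(s)=h(W(s))$ for a holomorphic function $h$ with $f_N(h(Y),Y)=0$. Define the stopping time
\[
\sigma_N:=\inf\bigl\{s\ge0;\ |\xi_N(s)|\ge1\ \text{or}\ |\partial_zf_N(\xi_N(s),W(s))|\le\tfrac12\bigr\}\wedge1 .
\]
By implicit differentiation, $D^kh$ is a sum of tensor products of the tensors $\partial_z^lD^jf_N$, divided by powers of $\partial_zf_N$. The number of terms does not depend on $N$. Hence $\sup_{s\le\sigma_N}\|D^kh(W(s))\|$ is tight for each $k\ge1$.

The processes $\xi_N(s)$ and $\partial_zf_N(\xi_N(s),W(s))$ are locally holomorphic functions of $W(s)$, and so they are local martingales. They start from $0$ and $1$, and up to $\sigma_N$ their bracket densities are bounded by a tight variable. Therefore
\begin{align}\label{sigma}
\lim_{\eta\downarrow0}\ \limsup_{N\to\infty}\ \P(\sigma_N\le\eta)=0 .
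\end{align}

For a word $F$, let $F^N(s)$ be the same word formed from $h$ and $\overline h$ in the variable $Y$, evaluated at $W(s)$. If $F$ has length $k\ge1$, then
\[
F^N(s)=N^{-k}F\bigl(J(1+s/N),\lambda_1(1+s/N)\bigr).
\]
Since $\tau=0$, the bracket is $\sum_a(\partial_aF\,\overline\partial_aG+\overline\partial_aF\,\partial_aG)$ and the generator is $\sum_a\partial_a\overline\partial_a$, where $a$ runs over the entries of $Y$. By induction, a word of positive length and its drift are sums of complete contractions of tensors $D^jh$ and $\overline{D^jh}$, and the number of terms is independent of $N$. Each contracted pair of indices joins a holomorphic factor to an antiholomorphic one, so no factor is contracted with itself. By the Cauchy--Schwarz inequality, such a contraction is bounded by the product of the norms of its factors. Thus, for every word $F$, the value, the drift and the bracket density of $F^N$ on $[0,\sigma_N]$ are bounded by a tight variable. In particular the processes $F^N(\cdot\wedge\sigma_N)$ are tight.

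\medskip
\noindent\emph{Step 4. Words in the limit.}
With $m$ as in \eqref{m}, put
\[
g_N(z):=\frac1Nf_N(z,0)\,m(\lambda+z)=-Df_N(z,0)\bigl[P^*/\sqrt N\bigr].
\]
This is an entire function with $g_N(0)=\kappa_N$ and $|g_N(z)|\le\sqrt{\kappa_N}\,\|Df_N(z,0)\|$. By \eqref{tight}, the functions $f_N(\cdot,0)$ and $g_N$ are tight for locally uniform convergence. We pass to a further subsequence along which these functions, the times $\sigma_N$ and all the stopped words converge in law jointly with $(\xi_N,\zeta_N,\Xi_N,\kappa_N)$. Denote the limits by $f$, $g$, $\sigma$ and $F^\infty$. By \eqref{sigma}, $\sigma>0$ almost surely. On $[0,\sigma]$, the words of length zero are $\xi$ and $\overline\xi$.

Fix two words $F,G$ and dyadic numbers $0\le a<b<1$. Apply Lemma \ref{lemQ} after stopping when the bounds of Step 3 exceed a large constant. On the event $\{\sigma_N>b\}$, the dyadic covariation sums of $F^N$ and $G^N$ over $[a,b]$ converge in probability to $\int_a^b\Gamma(F,G)^N\,ds$, uniformly in $N$. By the portmanteau theorem, the same convergence holds for the limit processes on $\{\sigma>b\}$. A diagonal argument gives one sequence of dyadic meshes along which it holds almost surely for all $F,G,a,b$.

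Define $Q$ by \eqref{Q} along this sequence. Then $Q(F^\infty,G^\infty)(s)=\Gamma(F,G)^\infty(s)$ for all dyadic $s<\sigma$. By induction on the length, every $F^\infty(0)$ is a Borel function of $(\xi(s))_{0\le s\le\delta}$. This includes $\kappa=\Gamma(\lambda,\overline\lambda)^\infty(0)$.

By \eqref{ak} and \eqref{m}, the germ of $f_N(\cdot,0)/g_N$ at $0$ is the inverse of $c\mapsto\sum_kN^{-k}a_kc^k$. By \eqref{akword}, its Taylor coefficients are polynomials in $1/\kappa_N$ and the values $F^N(0)$, and these polynomials do not depend on $N$. As $\kappa>0$, the same formulas hold in the limit. So the meromorphic function $g/f$ is determined by $(\xi(s))_{0\le s\le\delta}$.

\medskip
\noindent\emph{Step 5. The poles of $g/f$ are exactly the points of $\Xi$.}
Since $f'(0)=1$, Hurwitz's theorem shows that $\Xi$ is the set of zeros of $f$, with multiplicities. These zeros are simple by Lemma \ref{lemGin}(a). The residue of $g_N/f_N(\cdot,0)$ at $\lambda_j-\lambda$ is $\Ov_{j1}/N$, and residues converge by Cauchy's formula. So it suffices to prove that, for each $R$,
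\begin{align}\label{res}
\lim_{\epsilon\downarrow0}\ \limsup_{N\to\infty}\ \P\Bigl(\min_{j;\ |\lambda_j-\lambda|\le R}|\Ov_{j1}|\le\epsilon^3N\Bigr)=0 .
\end{align}
We have
\[
|\Ov_{j1}|=\sqrt{\Ov_{11}\Ov_{jj}}\,\cos\theta_j\cos\theta_j',
\]
where $\theta_j$ is the angle between the right eigenvectors of $\lambda_1$ and $\lambda_j$, and $\theta'_j$ is the angle between the left ones. Let $n_R$ be the number of $j\ge2$ with $|\lambda_j-\lambda|\le R$. By Lemma \ref{lemGin}(a), $\E n_R\le R^2$ and $\E n_R^2\le R^2+R^4$.

By Lemma \ref{lemGin}(b), given the eigenvalues, $\cos^2\theta_j$ has the law of $|T|^2/(|T|^2+|\lambda_j-\lambda|^2)$, where $T$ is standard complex Gaussian. By transposition the same is true for $\theta_j'$. For small $\epsilon$, the expected number of these indices $j$ with $\cos\theta_j\le\epsilon$ or $\cos\theta'_j\le\epsilon$ is thus at most $4\epsilon^2R^4$. By exchangeability, the expected number of them with $\Ov_{jj}\le\epsilon N$ equals
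\[
\E[n_R;\ \kappa_N\le\epsilon]\le(R^2+R^4)^{1/2}\,\P(\kappa_N\le\epsilon)^{1/2}.
\]
Since $\kappa>0$, we obtain \eqref{res}.

Thus, on an event of full probability, $\Xi$ is a function of the sequence $(F^\infty(0))_F$. This function can be taken Borel: exhaust the event by compact sets of values of all the limit variables, and argue as for $\psi$ in Section 3.1. This proves (i).

\medskip
\noindent\emph{Step 6. Proof of (ii).}
Let $r_N$ be the distance from $\lambda$ to the nearest other eigenvalue. It is tight by Lemma \ref{lemGin}(a). By Lemma \ref{lemGin}(c), given the eigenvalues, $\log\kappa_N$ has the law of the sum of $\log(1+|T|^2/r_N^2)$ and an independent variable. The first term has a density bounded by $1+r_N^2$. Hence, for every bounded continuous $\varphi$,
\[
\P\bigl(|\log\kappa-\varphi(\zeta,\Xi)|<\epsilon\bigr)\le\limsup_{N\to\infty}\E\min\{1,2\epsilon(1+r_N^2)\}.
\]
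For small $\epsilon$, the right side is below $1/2$, whatever $\varphi$ is. A Borel function of $(\zeta,\Xi)$ is a limit in probability of bounded continuous ones, so $\log\kappa$ is not such a function.

By (i), $\kappa$ is a function of the past of $\xi$ and also of its future. If these were conditionally independent given $(\zeta,\Xi)$, then $\kappa$ would be a function of $(\zeta,\Xi)$. This completes the proof. \qed

\appendix
\section{Appendix: Tools and basic properties}

\begin{lemma}[Discrete quadratic covariation]\label{lemQ}\ \\
Let $u,v$ be complex It\^o processes whose drifts and bracket densities are bounded by a constant $L$. Divide an interval $[a,b]$ of length at most $1$ into equal parts of length $\eta$, and let $S_\eta$ be the sum of the products of the increments of $u$ and $v$. Then
\[
\E\bigl|S_\eta-\langle u,v\rangle_b+\langle u,v\rangle_a\bigr|^2\le C_L\,\eta ,
\]
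where $C_L$ depends only on $L$.
\end{lemma}

\begin{proof}
Let $\underline s$ be the last division point before $s$. By It\^o's formula, the difference equals
\[
\int_a^b(u(s)-u(\underline s))\,dv(s)+\int_a^b(v(s)-v(\underline s))\,du(s).
\]
Both integrands have second moments $O_L(\eta)$.
\end{proof}

\begin{lemma}[Brackets and straight lines]\label{lemHJ}\ \\
Let $\Gamma(F,G)=\sum_{a,b}\gamma_{ab}\,\partial_aF\,\partial_bG$ on an open subset of $\R^d$, where $\gamma$ is a constant real symmetric matrix, and let $\nabla F=\gamma\,{\rm grad}F$. For smooth real $F$ and smooth complex $G$, the derivative
\[
\frac{d^k}{ds^k}\Big|_{s=0}G\bigl(x+s\nabla F(x)\bigr)
\]
is a linear combination of iterated brackets of $k$ copies of $F$ and one copy of $G$, evaluated at $x$. The coefficients depend only on $k$.
\end{lemma}

\begin{proof}
We use the method of characteristics for the Hamilton--Jacobi equation. For small $s$, the map $\phi_s(x)=x+s\nabla F(x)$ is a local diffeomorphism. Define $F_s$ by $F_s\circ\phi_s=F+\frac s2\Gamma(F,F)$. Differentiating in $x$ gives $({\rm grad}F_s)\circ\phi_s={\rm grad}F$. Differentiating in $s$ then gives
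\[
\partial_sF_s=-\tfrac12\Gamma(F_s,F_s).
\]
So $\partial_s^jF_s|_{s=0}$ is a universal combination of brackets of $j+1$ copies of $F$. For any smooth family $G_s$, we have
\[
\partial_s(G_s\circ\phi_s)=\bigl(\partial_sG_s+\Gamma(F_s,G_s)\bigr)\circ\phi_s .
\]
Applying this identity $k$ times and setting $s=0$ proves the claim.
\end{proof}

\begin{lemma}[Genericity]\label{lemG}\ \\
Outside Dyson's case, $J(t)\in\G$ almost surely for each $t>0$.
\end{lemma}

\begin{proof}
We may assume $N\ge2$. Multiply the discriminants of $X$ and $H$ by
\[
\prod_{i,j}\tr\bigl(\adj(\lambda_i-X)\,\adj(\lambda_j-X)^*\bigr)\ \prod_{i\ne j}\tr\bigl(\adj(\mu_i-H)\,K\,\adj(\mu_j-H)\,K\bigr).
\]
The result is symmetric separately in the $\lambda_i$, the $\overline{\lambda_i}$ and the $\mu_i$. It is therefore a polynomial in the entries of $X$ and $\overline X$. For simple spectra, the traces are non-zero multiples of $\Ov_{ij}$ and $|B_{ij}|^2$. So this polynomial vanishes exactly outside $\G$, and it suffices to find one point of $\S\cap\G$.

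The space $\S$ contains all matrices $H+\ii K$ for some non-scalar $K$. Each off-diagonal entry of $U^*KU$ is a real-analytic function on the connected group $U(N)$ that does not vanish identically. Hence there is an orthonormal basis in which all off-diagonal entries of $K$ are non-zero. In this basis take $H=\diag(\nu)/\epsilon$, with distinct real $\nu_i$. For small $\epsilon$ the spectrum of $X$ is simple. First-order perturbation theory gives $V_{ji}=2\ii\epsilon K_{ji}/(\nu_i-\nu_j)+O(\epsilon^2)$ for $i\neq j$. By \eqref{OV},
\[
\Ov_{ij}=-\frac{4\epsilon^2|K_{ij}|^2}{(\nu_i-\nu_j)^2}+O(\epsilon^3)\ne0 .\qedhere
\]
\end{proof}

\begin{lemma}[Known facts on the Ginibre ensemble]\label{lemGin}\ \\
Let $X$ be an $N\times N$ matrix of independent standard complex Gaussian variables, with eigenvalues $\lambda_1,\dots,\lambda_N$ in uniformly random order.
\begin{itemize}
\item[(a)] \cite{Gin,HKPV} The eigenvalues form a determinantal process with density
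\[
\rho_1(z)=\frac1\pi e^{-|z|^2}\sum_{k<N}\frac{|z|^{2k}}{k!}.
\]
By Hadamard's inequality, its correlation functions satisfy $\rho_k(z_1,\dots,z_k)\le\pi^{1-k}\rho_1(z_1)$. As $N\to\infty$, the variable $\lambda_1/\sqrt N$ converges in law to a uniform point $\zeta$ of the unit disc. The process $\sum_j\delta_{\lambda_j-\lambda_1}$ converges in law to the Palm version of the infinite Ginibre process, which is simple and has infinitely many points.
\item[(b)] \cite{HKPV,BD,Fyo18} Given the eigenvalues, $X$ is unitarily similar to an upper triangular matrix with diagonal $(\lambda_1,\dots,\lambda_N)$ and independent standard complex Gaussian entries above the diagonal. Also, $X$ is unitarily similar to
\[
\begin{pmatrix}\lambda_1&w^*\\0&X'\end{pmatrix},
\]
where, given $\lambda_1=\lambda$, the pair $(w,X')$ has density proportional to $|\det(\lambda-X')|^2$ with respect to the standard complex Gaussian law.
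\item[(c)] \cite[Theorems 1.1 and 2.2]{BD} The variable $\Ov_{11}/N$ converges in law to $(1-|\zeta|^2)/\gamma_2$, where $\gamma_2$ is independent of $\zeta$ and has density $xe^{-x}$ on $(0,\infty)$. Given the eigenvalues, $\Ov_{11}$ has the law of
\[
\prod_{j\ge2}\Bigl(1+\frac{|T_j|^2}{|\lambda_1-\lambda_j|^2}\Bigr),
\]
where the $T_j$ are independent standard complex Gaussian variables.
\end{itemize}
\end{lemma}

\end{document}
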